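\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{coro}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\spt}{\mathbf{Spt}}
\newcommand{\cat}{\mathbf{Cat}^{\mathrm{perf}}}
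\newcommand{\Perf}{\mathbf{Perf}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\tf}{\mathrm{tf}}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\on}{\;\mathrm{on}\;}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title[Semihereditary coefficients in the Farrell-Jones conjecture]
{Semihereditary and von Neumann regular coefficients in the
$K$-theoretic Farrell-Jones conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if a group satisfies the $K$-theoretic Farrell-Jones conjecture
with coefficients in every semihereditary ring, then it satisfies it with
coefficients in every ring, commutative or not. For algebras over a field of
any characteristic, von Neumann regular coefficients suffice. Both results
also hold for twisted coefficients. For commutative $\Q$-algebras, the single
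field $\Q(t_1,t_2,\dots)$ suffices.
\end{abstract}
\maketitle

\section{Introduction}

Fix a group $G$ and a family $\cF$ of subgroups, that is, a nonempty
collection stable under conjugation and passage to subgroups. An equivariant
map $f:X\to Y$ of simplicial $G$-sets is an \emph{$\cF$-equivalence} when
$X^H\to Y^H$ is a weak equivalence for all $H\in\cF$. Davis and L\"uck
\cite{dl} attach to a ring $R$ an equivariant homology theory $H^G(X,K(R))$
whose value on $G/H$ is the nonconnective $K$-theory spectrum $K(R[H])$.
Bartels and Reich \cite{br} extend it to rings and additive categories with a
$G$-action. The \emph{Farrell-Jones conjecture} for $G$ with coefficients in
$R$ predicts that $H^G(f,K(R))$ is a weak equivalence when $f$ is the map
$\mathcal{E}(G,\mathcal{V}cyc)\to pt$ from the classifying space for the
family of virtually cyclic subgroups. The \emph{full conjecture with
coefficients} makes the same prediction for all additive $G$-categories. See
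\cite{luck} for a survey.

Corti\~nas and Rodr\'\i guez Cirone \cite{crc} proved that singular
coefficients can be reduced to nonsingular ones in the following situation.
If $\cF$ contains the cyclic subgroups, $f$ is an $\cF$-equivalence, $k$ is a
field of characteristic zero, and $H^G(f,K(R))$ is a weak equivalence for all
smooth commutative $k$-algebras, then it is one for all commutative
$k$-algebras. Their proof rests on $cdh$-descent and resolution of
singularities. We know of no later improvement of this theorem.

Here we obtain such a reduction for all rings. Recall that a ring is (left)
\emph{semihereditary} if its finitely generated left ideals are projective,
and \emph{von Neumann regular} if its finitely presented modules are
projective. These are the coherent rings of weak dimension at most $1$ and
$0$, respectively.

\begin{thm}\label{intro:main}
Assume that $\cF$ contains the cyclic subgroups of $G$, and let $f$ be an
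$\cF$-equivalence.
\begin{enumerate}
\item[(i)] If $H^G(f,K(R))$ is a weak equivalence for every semihereditary
ring $R$, then it is one for every ring $R$.
\item[(ii)] Let $k$ be any field. If $H^G(f,K(R))$ is a weak equivalence for
every von Neumann regular $k$-algebra $R$, then it is one for every
$k$-algebra $R$.
\end{enumerate}
If the hypothesis of {\rm(i)} (resp.\ {\rm(ii)}) holds for the rings in
question with arbitrary (resp.\ $k$-linear) $G$-actions, then the conclusion
holds for all additive (resp.\ $k$-linear) $G$-categories.
\end{thm}

The test rings in Theorem \ref{intro:main} are not commutative. If only
commutative coefficients are wanted, one can test on much less.

\begin{thm}\label{intro:comm}
Let $\cF$ and $f$ be as in Theorem \ref{intro:main}.
\begin{enumerate}
\item[(i)] Let $k$ be a field of characteristic zero. If $H^G(f,K(R))$ is a
weak equivalence for the one field $R=k(t_1,t_2,\dots)$, then it is one for
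every commutative $k$-algebra $R$.
\item[(ii)] Let $k$ be any field, or $\Z$. If $H^G(f,K(R))$ is a weak
equivalence for every valuation ring $R$ over $k$, then it is one for every
commutative $k$-algebra $R$.
\end{enumerate}
\end{thm}

Part (i) contains the theorem of \cite{crc}, because $k(t_1,t_2,\dots)$ is a
filtered colimit of smooth $k$-algebras.

\begin{coro}\label{intro:coro}
A group satisfies the $K$-theoretic Farrell-Jones conjecture
\begin{enumerate}
\item[(i)] for all rings if it does for all semihereditary rings;
\item[(ii)] for all additive $G$-categories if it does for all semihereditary
rings with a $G$-action;
\item[(iii)] for all commutative $\Q$-algebras if it does for
$\Q(t_1,t_2,\dots)$.
\end{enumerate}
\end{coro}

The proof of Theorem \ref{intro:main} has three ingredients. Let $E$ be the
cofiber of $H^G(f,K(?))$, viewed as a functor of the coefficients. First, $E$
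is a truncating invariant in the sense of Land and Tamme \cite{lt} (Theorem
\ref{thm:trunc}). This is an integral version of the comparison with cyclic
homology used in \cite{crc}. It combines the Dundas-Goodwillie-McCarthy
theorem with results of \cite{lrrv} and \cite{cmm}, and it is the only place
where $f$ matters. Given this fact, Theorem \ref{intro:comm}(ii) follows at
once from the $cdh$-descent theorem of \cite{lt}.

The second ingredient replaces resolution of singularities. Write an algebra
$A$ as $T/I$ with $T$ free. By excision, the vanishing of $E(A)$ is equivalent
to that of $E(C)$, where $C=k+I$. We embed $C$ in an additive category $\cB$
that has cokernels, and so is coherent of dimension at most $2$. Up to
nilpotent ideals and torsion, the quotient of $\cB$ by $C$ has finitely
generated morphism modules, and $E$ vanishes on it. Thus the problem moves
from $A$ to $\cB$.

The third ingredient is a noncommutative form of Gersten injectivity. Freely
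adjoining a left inverse to a suitable injective matrix preserves coherence
and is injective on $E_*$. By iteration we map the ring associated with $\cB$
to a semihereditary ring, injectively on $E_*$ (Proposition
\ref{prop:gersten}).

Several of these ideas have precedents. Passing to a category with cokernels
goes back to Auslander \cite{aus}. Neeman \cite{nee} exploited the simple
$K$-theory of Krull-Schmidt categories to produce abelian categories with
negative $K$-theory. Universal constructions preserving hereditary rings are
studied in \cite{bd}, and one-sided inverses are used to build von Neumann
regular rings in \cite{agp,ab}. Our coherence argument is modelled on
Waldhausen's \cite{wal}. Our injectivity argument uses the localization
theorem of Neeman and Ranicki \cite{nr} and is close in spirit to \cite{ltp}.
The reduction from smooth algebras to fields in Theorem \ref{intro:comm}(i) is
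a variant of the Bloch-Ogus-Gabber theorem \cite{cthk}.

Section \ref{sec:prelis} fixes the notion of truncating invariant in the
presence of a group action and records its formal properties. Section
\ref{sec:inv} treats left inverses. In Section \ref{sec:van} we prove that a
truncating invariant which vanishes on semihereditary rings vanishes on all
rings (Theorem \ref{thm:vanish}), and Section \ref{sec:comm} contains the
commutative counterparts. Section \ref{sec:eqhom} shows that $E$ is
truncating, and Section \ref{sec:ic} concludes.

\begin{rem}
The test rings of Theorem \ref{intro:main} need not be Noetherian, and we do
not know whether Noetherian regular rings suffice. In positive characteristic,
the hypothesis of Theorem \ref{intro:comm}(i) over a perfect field gives the
conclusion for smooth algebras (Proposition \ref{prop:field}), but we cannot
reach singular ones without local uniformization. For general truncating
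invariants, dimension $1$ cannot be lowered to $0$ over $\Z$ (Remark
\ref{rem:sharp}).
\end{rem}

\section{Preliminaries}\label{sec:prelis}

\subsection{Categories with a group action}

Throughout, $\Gamma$ is a group and $k$ is either a field or $\Z$, with
fraction field $F$. Rings are unital, modules are right modules unless we say
otherwise, and $\otimes$ between modules is taken over $k$. A
\emph{$\Gamma$-category} over $k$ is a small $k$-linear category on which
$\Gamma$ acts by $k$-linear automorphisms. A \emph{$\Gamma$-algebra} is a
$\Gamma$-category with one object; $k$ itself carries the trivial action. We
write $\cA_F=\cA\otimes F$, and $\cA_\tf$ for the quotient of $\cA$ by its
$k$-torsion morphisms. If $\cA\subset\cB$ is a full subcategory, $\cB/[\cA]$
is the quotient by the morphisms that factor through finite sums of objects of
$\cA$. Finally
\[
\cA^+=k\oplus\bigoplus_{x,y}\cA(x,y)
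\]
is the unitalization of the ring of all morphisms of $\cA$.

\subsection{Truncating invariants}

Let $\cat$ be the $\infty$-category of small idempotent complete stable
$\infty$-categories \cite{bgt}, and put
$\cat_\Gamma=\mathrm{Fun}(B\Gamma,\cat)$. An additive $\infty$-category $\cA$
has an $\infty$-category $\Perf(\cA)$ of perfect modules. We apply this also
to linear categories, after adding finite sums. An additive functor is a
\emph{nilpotent extension} if on homotopy categories it is full and
essentially surjective, and its kernel is a nilpotent ideal.

\begin{defi}
A \emph{truncating $\Gamma$-invariant} is a functor $E:\cat_\Gamma\to\spt$
such that
\begin{enumerate}
\item[(T1)] $E$ preserves filtered colimits;
\item[(T2)] $E$ sends equivariant exact sequences to fibration sequences;
\item[(T3)] $E(\Perf(\cA))\to E(\Perf(\cA'))$ is an equivalence for every
equivariant nilpotent extension $\cA\to\cA'$ of additive $\infty$-categories.
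\end{enumerate}
We write $E(\cA)$ for $E(\Perf(\cA))$ and call $\cA$ \emph{acyclic} if
$E(\cA)=0$.
\end{defi}

In \cite{lt} a localizing invariant of $\cat$ is called truncating if
$E(R)\simeq E(\pi_0R)$ for all connective ring spectra $R$. Elmanto and
Sosnilo \cite[Theorem 1.0.4]{es} show that every such invariant satisfies
(T3). So for trivial $\Gamma$ our notion is theirs, with (T1) added.

As usual, (T2) implies additivity: a cofiber sequence of equivariant exact
functors $\iota'\to\iota\to\iota''$ gives $E(\iota)=E(\iota')+E(\iota'')$. If
$E$ is a truncating $\Gamma$-invariant, then so is $\cC\mapsto E(\cC^\op)$.

\subsection{Acyclic categories}

Fix a truncating $\Gamma$-invariant $E$.

\begin{lem}\label{lem:quot}
If $\cA$ is an invariant full subcategory of a $\Gamma$-category $\cB$, then
$E(\cA)\to E(\cB)\to E(\cB/[\cA])$ is a fibration sequence.
\end{lem}
\begin{proof}
In the Verdier quotient $\Perf(\cB)/\Perf(\cA)$, the mapping spectrum between
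$x,y\in\cB$ is the cofiber of $\cB(?,y)\otimes^L_\cA\cB(x,?)\to\cB(x,y)$ (see
\cite[\S2.1]{es}). It is connective, and its $\pi_0$ is $(\cB/[\cA])(x,y)$.
Now apply (T2) and (T3).
\end{proof}

In particular $E$ preserves finite products of $\Gamma$-algebras.

\begin{lem}\label{lem:exc}
Let $R_0\to R$ be a map of $\Gamma$-algebras sending an invariant ideal $J$
isomorphically onto an ideal of $R$. If three of $R_0$, $R$, $R_0/J$, $R/J$
are acyclic, so is the fourth.
\end{lem}
\begin{proof}
Let $\cM$ be the $\Gamma$-category with two objects whose morphisms form the
ring $\left(\begin{smallmatrix}R_0&J\\R&R\end{smallmatrix}\right)$. Applying
Lemma \ref{lem:quot} to each object gives fibration sequences
$E(R_0)\to E(\cM)\to E(R/J)$ and $E(R)\to E(\cM)\to E(R_0/J)$.
\end{proof}

\begin{lem}\label{lem:plus}
If $k$ is acyclic, then a $\Gamma$-category $\cA$ over $k$ is acyclic if and
only if $\cA^+$ is.
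\end{lem}
\begin{proof}
Take the category whose objects are the idempotents $1$ and $\mathrm{id}_x$ of
$\cA^+$, with $\Hom(e,e')=e'\cA^+e$. It has the same perfect modules as
$\cA^+$, it contains $\cA$, and its quotient by $[\cA]$ is $k$. Apply Lemma
\ref{lem:quot}.
\end{proof}

\begin{lem}\label{lem:tors}
Suppose that $\Z$ is acyclic, and that so are all $\Gamma$-algebras over $\Fp$
for all primes $p$. Then a $\Gamma$-category $\cA$ over $\Z$ is acyclic if and
only if $\cA_\tf$ is.
\end{lem}
\begin{proof}
A $\Z/n$-algebra $R$ is a nilpotent extension of $\prod_{p|n}R/p$, so it is
acyclic. Let $J$ be the torsion ideal of $\cA^+$ and $J[n]$ its $n$-torsion.
Lemma \ref{lem:exc} for $\Z\oplus J[n]\to\Z/n\oplus J[n]$ shows that
$\Z\oplus J[n]$ is acyclic. By (T1), so is $\Z\oplus J$. Since
$\cA^+/J=(\cA_\tf)^+$, we finish by applying Lemma \ref{lem:exc} to
$\Z\oplus J\to\cA^+$, together with Lemma \ref{lem:plus}.
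\end{proof}

\section{Adjoining left inverses}\label{sec:inv}

Call a $k$-algebra $R$ \emph{admissible} if it is free as a $k$-module and
every finitely presented $R$-module has a resolution of length at most $2$ by
finitely generated projectives. The second condition says that the kernel of
each map of finitely generated free modules is finitely generated projective.
It implies that $R$ is right coherent.

Let $R$ be admissible and let $Q=R^n$ be the module of columns, with basis
$e_1,\dots,e_n$. We call $a\in Q$ \emph{good} if $y\mapsto ay$ is injective on
$R$ and $N=Q/aR$ is free over $k$. In that case choose a $k$-submodule $W$
with $Q=aR\oplus W$, write $T(W)$ for its tensor algebra, and put
\[
R_a=R\langle x_1,\dots,x_n\rangle/(x_1a_1+\dots+x_na_n-1).
\]
Here the $x_j$ commute with $k$ but not with $R$. The map $\rho:Q\to R_a$,
$\rho(u)=\sum x_ju_j$, is $R$-linear, and $\rho(a)=1$.

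\begin{lem}\label{lem:normal}
The map $R\otimes T(W)\to R_a$,
$y\otimes w_1\cdots w_m\mapsto y\rho(w_1)\cdots\rho(w_m)$, is bijective. In
particular $R_a$ and $R_a/R$ are free left $R$-modules.
\end{lem}
\begin{proof}
Call the map $\phi$, and put $H_m=R\otimes W^{\otimes m}$. We make
$H=\bigoplus H_m$ into an $R$-module, starting from $H_0=R$. Suppose that
$H_{\le m}$ is already an $R$-module. For $h\in H_m$, $w\in W$ and $c,y\in R$,
set
\[
\rho_h(ac+w)=hc+h\otimes w,\qquad (h\otimes w)y=\rho_h(wy).
\]
Then $\rho_h(u)y=\rho_h(uy)$ for all $u\in Q$, and this gives the module axiom
on $H_{\le m+1}$. Let $x_j$ act by $h\mapsto\rho_h(e_j)$. As $\rho_h(a)=h$,
this makes $H$ an $R_a$-module, in which $h\rho(w)=h\otimes w$. Hence
$1\cdot\phi(h)=h$, and $\phi$ is injective. By induction on $m$, $\phi$ is
$R_a$-linear. Its image contains $1$, so it is onto.
\end{proof}

\begin{lem}\label{lem:coh}
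The algebra $R_a$ is admissible.
\end{lem}
\begin{proof}
It is free over $k$ by Lemma \ref{lem:normal}. Let $L$ be a finitely generated
submodule of $P=R_a^r$. We must resolve $L$ by finitely generated projectives,
in length at most $1$.

Choose $k$-bases of $R^r$ and of $W$. By Lemma \ref{lem:normal}, the words
$bw_1\cdots w_m$ in these bases form a $k$-basis of $P$. Choose a finite set
$\Sigma$ of words, closed under taking nonempty initial segments, whose span
$Y$ contains a set of generators of $L$. Consider the $R$-submodule
$P_0=R^r+Y\rho(Q)$, and build it from $R^r$ by adding the submodules
$h\rho(Q)$, $h\in\Sigma$, in order of increasing length. At each step
$h\rho(aR)=hR$ is already present, while $h\rho(W)$ is spanned by new words.
So $P_0$ is spanned by the words $b$ and $hw$ with $h\in\Sigma$, and it has a
finite filtration with quotients $R^r,N,\dots,N$. In particular $P_0$ is
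finitely presented, of projective dimension at most $1$.

Write $P_0=Y\oplus B$, with $B$ spanned by words outside $\Sigma$. Cutting
each word after its shortest initial segment outside $\Sigma$, we obtain
\begin{equation}\label{eq:cut}
P=Y\oplus(B\otimes T(W)),\qquad
Y\cdot W^{\otimes m}\subset Y\oplus(B\otimes W^{\otimes<m}).
\end{equation}

Put $V=L\cap Y$, a finitely generated free $k$-module, and $L_0=V\rho(Q)$.
Then $L_0$ is a finitely generated $R$-submodule of $L\cap P_0$, and
$L_0\cap Y=V$. Since $R$ is admissible, $P_0/L_0$ has projective dimension at
most $2$. Hence $L_0$ is finitely presented of projective dimension at most
$1$. We claim that
\begin{equation}\label{seq:pres}
0\to V\otimes(N\otimes_RR_a)\overset{\delta}\longrightarrow L_0\otimes_RR_a
\overset{\mu}\longrightarrow L\to0
\end{equation}
is exact, where $\mu$ is multiplication and
\[
\delta(v\otimes[u]\otimes z)=v\otimes\rho(u)z-v\rho(u)\otimes z .
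\]
The map $\delta$ is well defined because $\rho$ is $R$-linear and $\rho(a)=1$.
Clearly $\mu\delta=0$, and $\mu$ is onto because $V$ generates $L$.

The quotient $L_0/V$ embeds in $B$, so it is free over $k$. Write
$L_0=V\oplus V'$. Under Lemma \ref{lem:normal}, $\delta$ becomes the map
\[
V\otimes W\otimes T(W)\to L_0\otimes T(W),\qquad
v\otimes w\otimes t\mapsto v\otimes wt-v\rho(w)\otimes t.
\]
Looking at the terms of highest tensor degree, we see that $\delta$ is
injective and that $(V\otimes1)\oplus(V'\otimes T(W))$ is a complement to its
image. The projection $V'\to B$ along $Y$ is injective. So \eqref{eq:cut}
shows, again by looking at the highest terms, that $\mu$ is injective on this
complement. This proves the claim.

The left-hand term of \eqref{seq:pres} is finitely generated projective,
because $a$ has a left inverse over $R_a$. The middle term has a resolution of
length at most $1$ by finitely generated projectives, because $R_a$ is left
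flat over $R$. The mapping cone gives the required resolution of $L$.
\end{proof}

Now let $R$ be an admissible $\Gamma$-algebra, $S$ a free $\Gamma$-set, and
$a_s\in R^{n_s}$ ($s\in S$) good columns with $a_{\gamma s}=\gamma(a_s)$. Let
$R_S$ be the $\Gamma$-algebra obtained by adjoining a left inverse $x_s$ to
each $a_s$.

\begin{lem}\label{lem:family}
The algebra $R_S$ is admissible, and it is free as a left $R$-module.
\end{lem}
\begin{proof}
Well-order $S$ and adjoin the inverses one at a time. By Lemma
\ref{lem:normal} and transfinite induction, each stage is left free over all
earlier ones. Thus the remaining columns stay good: over a later stage, the
cokernel $R^{n_s}/a_sR$ is replaced by a $k$-module direct sum of copies of
itself. Successor stages are admissible by Lemma \ref{lem:coh}. A matrix over
a limit stage is defined over an earlier stage, and its kernel is obtained
from there by flat base change. So limit stages are admissible too.
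\end{proof}

\begin{lem}\label{lem:inj}
For every truncating $\Gamma$-invariant $E$, the map $E_*(R)\to E_*(R_S)$ is
injective.
\end{lem}
\begin{proof}
Let $\tilde R$ be the $\Gamma$-category with objects $*$ and $o_s$ ($s\in S$),
in which
\[
\tilde R(*,*)=R,\qquad \tilde R(o_s,o_s)=k,\qquad
\tilde R(o_s,*)=\Hom_R(R^{n_s},R),
\]
and all other morphism modules vanish. There is a tautological morphism
$j_s:o_s\to*^{n_s}$, and composition with $j_s$ is an isomorphism
$\Hom(*^{n_s},*)\to\Hom(o_s,*)$. Let $k_S$ be the full subcategory on the
$o_s$. It maps isomorphically onto $\tilde R/[*]$, so Lemma \ref{lem:quot}
gives $E(\tilde R)=E(R)\oplus E(k_S)$. Consider the complexes
\[
Z_s=\bigl(*\oplus o_s\xrightarrow{\ \sigma_s=(a_s,j_s)\ }*^{n_s}\bigr),
\]
placed in cohomological degrees $-1$ and $0$. Let $\mathcal{Z}$ be the thick
subcategory of $\Perf(\tilde R)$ that they generate.

Passing to the quotient by $\mathcal{Z}$ universally inverts the $\sigma_s$.
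The functor $\Perf$ and the homotopy category functor are both left adjoints
on additive $\infty$-categories. So the quotient is $\Perf$ of an additive
$\infty$-category whose homotopy category is the ordinary additive
localization $\tilde R[\sigma_s^{-1}]$ (compare \cite{nr}). In an idempotent
complete $k$-linear category, giving $(o_s,j_s)$ with $\sigma_s$ invertible is
the same as giving a left inverse $x_s$ of $a_s$, with $o_s=\ker x_s$. Hence
the idempotent completion of $\tilde R[\sigma_s^{-1}]$ is the category of
finitely generated projective $R_S$-modules. By (T2) and (T3) we have a
fibration sequence
\begin{equation}\label{seq:loc}
E(\mathcal{Z})\overset{\iota}\longrightarrow E(R)\oplus E(k_S)\to E(R_S).
\end{equation}

Next we compute the complex $\Hom(Z_s,Z_t)$. Composition with $j_s$ identifies
$\Hom(*^{n_s},*)$ in degree $-1$ with $\Hom(o_s,*)$ in degree $0$. It also
identifies $\Hom(*^{n_s},*^{n_t})$ in degree $0$ with $\Hom(o_s,*^{n_t})$ in
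degree $1$. After cancelling these two pairs there remains, in degrees $0$ and
$1$ and up to sign, the complex
\[
R\oplus\delta_{st}k\to\Hom(*,*^{n_t})=R^{n_t},\qquad
(y,\lambda)\mapsto a_t(y-\lambda).
\]
As $a_t$ is good, the cohomology is $\delta_{st}k\cdot\mathrm{id}$ in degree
$0$ and $R^{n_t}/a_tR$ in degree $1$.

Choose $k$-complements $W_t$ of $a_tR$ in $R^{n_t}$ with
$W_{\gamma t}=\gamma W_t$; this is possible because $S$ is free. An element of
$W_t$ gives a degree $1$ morphism $Z_s\to Z_t$, which maps $Z_s^{-1}$ to
$Z_t^0$ and kills $Z_s^0$. These morphisms are cycles, and any two of them
compose to zero. Together with the scalars they therefore form an invariant
dg-subcategory $\cD$ on the objects $Z_s$, with
\[
\cD(Z_s,Z_t)=\delta_{st}k\oplus W_t[-1].
\]
By the computation above, $\Perf(\cD)\simeq\mathcal{Z}$. Let
$\epsilon:\cD\to k_S$ be the functor that kills all the $W_t$.

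The inclusion of $\cD$ in the category of complexes has the subfunctor
$Z_s\mapsto *^{n_s}$, with quotient $Z_s\mapsto(*\oplus o_s)[1]$. The $W_t$
act by zero on both, so both factor through $\epsilon$. By additivity,
$\iota=(u\epsilon,-\epsilon)$ for some map $u:E(k_S)\to E(R)$. If
$y\in E_*(R)$ dies in $E_*(R_S)$, then $(y,0)=(u\epsilon z,-\epsilon z)$ for
some $z$, by \eqref{seq:loc}. Thus $\epsilon z=0$, and so $y=0$.
\end{proof}

\begin{prop}\label{prop:gersten}
Every admissible $\Gamma$-algebra $R$ maps to a right semihereditary
$\Gamma$-algebra $\hat R$ in such a way that $E_*(R)\to E_*(\hat R)$ is
injective for all truncating $\Gamma$-invariants $E$. If $k$ is a field,
$\hat R$ can be taken von Neumann regular.
\end{prop}
\begin{proof}
Put $R_0=R$ and $R_{j+1}=(R_j)_S$, where $S$ is the product of $\Gamma$ with
the set of all good columns over $R_j$, and $a_{(\gamma,a)}=\gamma(a)$. Let
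$\hat R$ be the union of the $R_j$. By Lemma \ref{lem:family}, each $R_j$ is
admissible and $R_{j+1}$ is left free over $R_j$. Injectivity follows from
Lemma \ref{lem:inj} and (T1).

Let $N$ be an $R_j$-module that is free over $k$ and has a resolution of
length at most $1$ by finitely generated projectives. We claim that $N$
becomes projective over some $R_l$. After adding a projective to $N$, we may
assume that the resolution is $0\to R_j^m\to R_j^n\to N\to0$, and we use
induction on $m$. The first column $a$ of this matrix is good, since
$R_j^n/aR_j$ is an extension of $N$ by $R_j^{m-1}$. Over $R'=R_{j+1}$ we thus
have $R'^n=aR'\oplus P$. The other columns give an injection
$R'^{m-1}\to P\subset R'^n$, with cokernel $(N\otimes_{R_j}R')\oplus R'$. This
cokernel is free over $k$, so the induction hypothesis applies to it.

By flatness, a finitely generated right ideal of $\hat R$ has the form
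$N\otimes_{R_j}\hat R$ for a finitely generated right ideal $N$ of some $R_j$.
The claim applies to $N$, so $\hat R$ is right semihereditary. Suppose now
that $k$ is a field. A finitely presented $\hat R$-module comes from some
$R_j$. Applying the claim first to a syzygy and then to the module itself
shows that it is projective.
\end{proof}

\section{Vanishing results for truncating invariants}\label{sec:van}

\begin{thm}\label{thm:vanish}
Let $E$ be a truncating $\Gamma$-invariant. If $k$ is a field, assume that all
von Neumann regular $\Gamma$-algebras over $k$ are acyclic. If $k=\Z$, assume
that all left semihereditary $\Gamma$-algebras are acyclic. Then every
$\Gamma$-category over $k$ is acyclic.
\end{thm}

The hypotheses of the theorem are in force until the end of its proof. We
treat both cases by the same argument, with the understanding that the case of
a field is proved first. For $k=\Z$ we may then use Lemma \ref{lem:tors},
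since von Neumann regular $\Fp$-algebras are semihereditary. So in both cases
$k$ is acyclic, and
\begin{equation}\label{eq:tf}
\cA\text{ is acyclic if and only if }\cA_\tf\text{ is acyclic.}
\end{equation}

\begin{lem}\label{lem:coker}
\begin{enumerate}
\item[(i)] The free $k$-algebra on a free $\Gamma$-set is acyclic. Both it and
its opposite are admissible.
\item[(ii)] An additive $\Gamma$-category that has cokernels, and whose
morphism modules are free over $k$, is acyclic.
\end{enumerate}
\end{lem}
\begin{proof}
Proposition \ref{prop:gersten}, applied to $\cC\mapsto E(\cC^\op)$, shows that
a $\Gamma$-algebra with admissible opposite is acyclic. A free algebra is
isomorphic to its opposite, and it arises from $k$ by adjoining left inverses
to copies of the column $(1,0)$. So (i) follows from Lemma \ref{lem:family}.

For (ii), by Lemma \ref{lem:plus} it is enough to see that $R=\cA^+$ is
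admissible when $\cA$ is additive, has kernels, and has free morphism modules.
A matrix over $R$ has entries in $k+eRe$, where
$e=\sum_{i=1}^l\mathrm{id}_{x_i}$ for some distinct objects $x_i$. It
therefore respects the decomposition $R=eR\oplus(1-e)R$. On the copies of
$(1-e)R$ it acts by a matrix over $k$, so the kernel there is a finite sum of
copies of $(1-e)R$. On the copies of $eR$ it acts by a morphism of $\cA$
between powers of $\bigoplus x_i$. If $z$ is the kernel of that morphism, then
the kernel there is $\mathrm{id}_zR$.
\end{proof}

\begin{lem}\label{lem:finite}
Let $\cH$ be a $\Gamma$-category whose morphism modules are finitely generated
and free over $k$. If the radical of $\cH_F$ is nilpotent, then $\cH$ is
acyclic.
\end{lem}
\begin{proof}
The radical is invariant. By (T3) we may replace $\cH$ by its image in
$\cH_F/\mathrm{rad}$, and so assume that $\cH_F$ is semisimple. Let $\cP$ be
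the category of finitely generated $k$-torsion-free $\cH$-modules. We take its
objects to be quotients of finite sums of representables, so that $\Gamma$
acts on it. Its morphism modules are finitely generated and free over $k$. It
has cokernels, obtained by dividing the usual cokernels by their torsion. By
Lemma \ref{lem:coker} it is acyclic.

The category $\cH$ is a full subcategory of $\cP$. A surjection from a finite
sum of representables onto $M\in\cP$ splits over $F$. Clearing denominators, a
nonzero multiple of $\mathrm{id}_M$ factors through that sum. So
$(\cP/[\cH])_\tf=0$, and we conclude by \eqref{eq:tf} and Lemma
\ref{lem:quot}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vanish}]
By Lemma \ref{lem:plus} it suffices to consider a $\Gamma$-algebra $A$.

\emph{Step 1: reduction to a subalgebra of a free algebra.} Since $A$ is a
factor of $k\times A$, we may assume $k\subset A$. Let $T$ be the free algebra
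on the free $\Gamma$-set $\Gamma\times A$. Let $I$ be the kernel of the
equivariant surjection $T\to A$, $(\gamma,y)\mapsto\gamma(y)$, and put
$C=k+I\subset T$. By Lemmas \ref{lem:exc} and \ref{lem:coker}(i), $A$ is
acyclic if and only if $C$ is.

Replacing $A$ by $C$, we may therefore assume that $A$ is a subalgebra of a
free algebra. Then $A$ is $k$-torsion-free, and $A_F$ embeds in a division
$F$-algebra $D$, since free algebras over a field do \cite{cohn}. No action on
$D$ is needed. Form $T$, $I$ and $C$ again, for this new $A$. We shall prove
that $C$ is acyclic. We shall use that submodules of free $T_F$-modules are
free, of well-defined rank \cite{cohn}.

\emph{Step 2: a category with cokernels containing $C$.} For a $T$-module $M$,
let $\bar M$ be $M\otimes_TA$ modulo $k$-torsion. Define $\cB$ as follows. An
object is a pair $(M,U)$, where $M$ is a finitely generated submodule of some
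$T^n$ and $U\subset\bar M$ is a finitely generated $k$-submodule with
$UA=\bar M$. A morphism $(M,U)\to(M',U')$ is a $T$-linear map $\varphi:M\to M'$
with $\bar\varphi(U)\subset U'$. The group $\Gamma$ acts on $\cB$ through its
action on the $T^n$. The category $\cB$ is additive. Its morphism modules
embed in finite powers of $T$, so they are free over $k$.

We show that a morphism $\varphi$ as above has a cokernel. By Lemma
\ref{lem:coker}(i), the module $N=M'/\varphi(M)$ is finitely presented and the
left module $\Hom_T(N,T)$ is finitely generated. A set of generators defines a
map $N\to T^m$; let $M''$ be its image. Every map from $N$ to a submodule of a
finitely generated free module factors uniquely through $M''$. If $U''$ is the
image of $U'$ in $\bar M''$, then $(M'',U'')$ is an object of $\cB$, and it is
the cokernel. So $\cB$ is acyclic, by Lemma \ref{lem:coker}(ii).

Let $\cJ\subset\cB$ be the ideal of those $\varphi$ with $\bar\varphi=0$, and
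put $\cH=\cB/\cJ$. A morphism of $\cH$ is determined by the map $U\to U'$, so
the morphism modules of $\cH$ are finitely generated and free. The object
$b=(T,k)$ is invariant. Its endomorphism algebra is $C$ in $\cB$, and $k$ in
$\cH$. Lemma \ref{lem:quot} gives
\begin{equation}\label{eq:two}
E(\cB/[b])\simeq\Sigma E(C),\qquad E(\cH/[b])\simeq E(\cH).
\end{equation}

\emph{Step 3: comparison of the two quotients.} Let
$\varphi:(M,U)\to(M',U')$ and $\psi:(M',U')\to(M'',U'')$ belong to $\cJ$. Since
$M'_F$ is free, there are $T$-linear maps $\alpha:M'\to T^r$ and
$\beta:T^r\to M'$ with $\beta\alpha=c\in k\setminus\{0\}$. The maps
$\overline{\alpha\varphi}$ and $\overline{\psi\beta}$ vanish. Hence
$\alpha\varphi$ is a morphism of $\cB$ with target $b^r$, and $\psi\beta$ is
one with source $b^r$. Their composite is $c\psi\varphi$. It follows that
\[
(\cB/[b])_\tf\to(\cH/[b])_\tf
\]
is a nilpotent extension, with kernel of square zero. By (T3), \eqref{eq:tf}
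and \eqref{eq:two}, it remains to prove that $\cH$ is acyclic.

\emph{Step 4: $\cH$ is acyclic.} Let $\cL$ be the category of triples
$(V,P,g)$, with $V$ a finite dimensional $F$-vector space, $P$ a finite
dimensional right $D$-vector space, and $g:V\to P$ an $F$-linear map. It is
the category of finite length modules over a triangular matrix ring, and
$(V,P,g)$ has length $\dim_FV+\dim_DP$. The functor
\[
\cH_F\to\cL,\qquad(M,U)\mapsto(U_F\to\bar M\otimes_AD)
\]
is faithful. To see that it is full, note that $\bar M_F$ is free over $A_F$.
It is thus the $A_F$-submodule of $\bar M\otimes_AD$ generated by $U_F$. A
morphism in $\cL$ therefore restricts to an $A_F$-linear map
$\bar M_F\to\bar M'_F$. This lifts to $M_F\to M'_F$ because $M_F$ is free, and
a nonzero multiple of the lift is a morphism of $\cB$.

The length of the image of $(M,U)$ is $\dim U_F+\mathrm{rank}\,M_F$, which is
$\Gamma$-invariant. So the objects of length at most $n$ form an invariant
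full subcategory $\cH_n\subset\cH$. By the Harada-Sai lemma \cite{hs}, a
composite of $2^n-1$ nonisomorphisms between indecomposable modules of length
at most $n$ is zero. Hence the radical of $(\cH_n)_F$ is nilpotent, and
$\cH_n$ is acyclic by Lemma \ref{lem:finite}. By (T1), so is
$\cH=\bigcup\cH_n$.
\end{proof}

\begin{rem}\label{rem:sharp}
For $k=\Z$, von Neumann regular rings do not suffice in Theorem
\ref{thm:vanish}. Homotopy $K$-theory is truncating \cite{lt}. So there is a
truncating invariant whose value on a ring $R$ is the fiber of
$KH(R)\to KH(R[1/p])\times KH(R/p)$. It vanishes when $R$ is von Neumann
regular, because then $R=R[1/p]\times R/p$. It does not vanish on $\Z$, as one
sees on $\pi_0$.
\end{rem}

\section{Commutative coefficients}\label{sec:comm}

In this section $\Gamma$ is trivial and $E$ is a truncating invariant. We
evaluate $E$ on a scheme, possibly with supports, through its perfect
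complexes.

\begin{prop}\label{prop:val}
If all valuation rings over $k$ are acyclic, then so are all commutative
$k$-algebras.
\end{prop}
\begin{proof}
By \cite[Theorem A.2]{lt}, $E$ is a $cdh$-sheaf on $k$-schemes of finite type.
The $cdh$ $\infty$-topos of $k$ is hypercomplete, and henselian valuation
rings give a conservative family of points \cite{gk,ehik}. By (T1), the stalk
of $E$ at such a ring $V$ is $E(V)=0$. So $E$ vanishes on algebras of finite
type, and by (T1) on all commutative $k$-algebras.
\end{proof}

\begin{prop}\label{prop:field}
Let $k$ be a perfect field, and suppose that $k(t_1,t_2,\dots)$ is acyclic.
Then every smooth $k$-algebra is acyclic. If $k$ has characteristic zero, then
every commutative $k$-algebra is acyclic.
\end{prop}
\begin{proof}
We use the localization, \'etale excision and projective bundle theorems of
\cite{tt}, which hold for every localizing invariant. For a point $x$ of a
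finite dimensional Noetherian scheme $\fS$, put
$E_x=E(\Spec\mathcal{O}_{\fS,x}\on x)$. This depends only on the henselian
local ring at $x$. By localization and (T1), $E(\fS)$ has a finite filtration
with quotients $\bigoplus_{\mathrm{codim}\,x=c}E_x$.

If $L$ is an infinite field, every finitely generated $L$-subalgebra of
$L(t_1,t_2,\dots)$ has an $L$-point. So $E_*(L)$ injects into
$E_*(L(t_1,t_2,\dots))$. Hence $k(t_1,\dots,t_n)$ is acyclic for all $n\ge1$.

Now let $L$ be any field such that $L(t)$ is acyclic. Then
\[
\bigoplus_zE(\PP^1_L\on z)\to E(\PP^1_L)
\]
is an equivalence, where $z$ runs over the closed points. If $z$ is rational,
the pushforward $E(L)\to E(\PP^1_L\on z)$ is split by pushforward to
$\Spec L$. Its composite into $E(\PP^1_L)$ is
$[\mathcal{O}]-[\mathcal{O}(-1)]$, which does not depend on $z$. Comparing
$z=0$ with $z=\infty$ gives $E(L)=0$. Therefore $E(\PP^1_L)=0$, and
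$E(\PP^1_L\on z)=0$ for every $z$. A finite separable extension $L'/L$ is the
residue field of some $z$, and $\PP^1_{L'}$ is an \'etale neighbourhood of $z$
in which $z$ lifts to a rational point. So $E(L')$ is a retract of
$E(\PP^1_L\on z)=0$. As $k$ is perfect, we have shown that every finitely
generated field extension of $k$ is acyclic.

Let $x$ be a point of codimension $c$ of a smooth $k$-scheme, with residue
field $L$. Since $L/k$ is separably generated, the henselian local ring at $x$
is isomorphic to that of $\PP^c_L$ at a rational point. We show that $E_x=0$
by induction on $c$; the case $c=0$ was just done. The local rings of
$\PP^c_L$ are local rings of smooth $k$-schemes, so $E_y=0$ at all its
nonclosed points $y$. Thus
\[
\bigoplus_{y\text{ closed}}E_y\simeq E(\PP^c_L)\simeq E(L)^{c+1}=0,
\]
and $E_x$ is one of the summands. Hence $E$ vanishes on smooth $k$-schemes.

In characteristic zero, valuation rings over $k$ are filtered colimits of
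smooth $k$-algebras, by Zariski's local uniformization theorem \cite{zar}. The
last assertion now follows from Proposition \ref{prop:val}.
\end{proof}

\section{Equivariant homology theories}\label{sec:eqhom}

Let $\cC\in\cat_G$. For a $G$-set $S$, write $\cC_S$ for the colimit of $\cC$
over the transport groupoid of $S$. The category $\cC_{G/H}=\cC_{hH}$ is
generated by the images of the objects of $\cC$, and
\begin{equation}\label{eq:cross}
\map_{\cC_{G/H}}(x,y)\simeq\bigoplus_{h\in H}\map_\cC(hx,y).
\end{equation}
In other words, $\cC_S$ is the crossed product of $\cC$ with the transport
groupoid. For a functor $\Phi:\cat\to\spt$, let $H^G(X,\Phi(\cC))$ be the
homotopy coend of $X^H_+\wedge\Phi(\cC_{G/H})$ over the orbit category. For
$\Phi=K$ and $\cC=\Perf(\cA)$, this is the homology theory of \cite{dl,br};
see \cite{bkw} for this formalism.

For the rest of the section, $\cF$ contains the cyclic subgroups and
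$f:X\to Y$ is an $\cF$-equivalence. The next lemma is proved in \cite{lrrv}
for ring spectra with trivial action, and the same argument works in general.

\begin{lem}\label{lem:thh}
The map $H^G(f,THH(\cC))$ is an equivalence for every $\cC\in\cat_G$.
\end{lem}
\begin{proof}
Represent $\cC$ by a spectral category $\cA$ with a strict $G$-action and
cofibrant morphism spectra. Then $\cC_S$ is represented by the category with
objects $(x,s)$ and morphism spectra $\bigvee_{gs=s'}\cA(gx,x')$. In degree
$n$, its cyclic bar construction is a wedge indexed by objects $x_0,\dots,x_n$
of $\cA$ and elements $g_0,\dots,g_n$ of $G$. Each summand is, naturally in
$S$, of the form $Z\wedge S^g_+$, where $g$ is the product of the $g_i$ and
$Z$ does not depend on $S$. The functor $S\mapsto S^g$ is corepresented by
$G/\langle g\rangle$, so its homotopy coend with $X$ is $X^g$. Hence
$H^G(f,THH(\cC))$ is the realization of a degreewise wedge of maps
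$Z\wedge X^g_+\to Z\wedge Y^g_+$. These are equivalences, because
$\langle g\rangle\in\cF$.
\end{proof}

\begin{thm}\label{thm:trunc}
The functor $E_f:\cat_G\to\spt$ that sends $\cC$ to the cofiber of
$H^G(f,K(\cC))$ is a truncating $G$-invariant.
\end{thm}
\begin{proof}
The functor $\cC\mapsto\cC_{G/H}$ preserves colimits, and by \eqref{eq:cross}
it preserves fully faithful functors. So it preserves exact sequences. Thus
(T1) and (T2) follow from the same properties of $K$-theory \cite{bgt}.

Let $\cA\to\cA'$ be an equivariant nilpotent extension, with kernel $J$ on
homotopy categories. By \eqref{eq:cross},
$\Perf(\cA)_{G/H}\to\Perf(\cA')_{G/H}$ is again induced by a nilpotent
extension, whose kernel is $\bigoplus_hJ(hx,y)$. Write $\Phi^\rel(G/H)$ for
the fiber of the map that it induces on $\Phi$. By the theorems of
Dundas-Goodwillie-McCarthy \cite{dgm} and Goodwillie \cite{goo85,goo86}, the
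following localizing invariants are truncating (see \cite[\S3]{lt}):
\[
\mathrm{fib}(K\to TC),\qquad
\mathrm{fib}\bigl(K\otimes\Q\to(THH\otimes\Q)^{hS^1}\bigr),\qquad
(THH\otimes\Q)^{tS^1}.
\]
By \cite[Theorem 1.0.4]{es}, they invert nilpotent extensions. So we have
equivalences, natural in $G/H$,
\begin{equation}\label{eq:rel}
K^\rel\simeq TC^\rel,\qquad
K^\rel\otimes\Q\simeq\Sigma(THH^\rel\otimes\Q)_{hS^1}.
\end{equation}

Now $H^G(X,?)$ is a colimit. The functor $(?\otimes\Q)_{hS^1}$ preserves
colimits. So does $TC/p$ on connective cyclotomic spectra, by \cite[Theorem
2.7]{cmm}, and $THH$ of the categories at hand is connective. Colimits and
equivalences of cyclotomic spectra are detected on underlying spectra. Hence
Lemma \ref{lem:thh} and \eqref{eq:rel} show that $H^G(f,K^\rel)$ is an
equivalence rationally and modulo every prime. It is therefore an equivalence,
which is (T3).
\end{proof}

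\section{Isomorphism conjectures}\label{sec:ic}

A $G$-category $\cA$ is acyclic for $E_f$ exactly when $H^G(f,K(\cA))$ is a
weak equivalence. Giving categories the trivial action turns $E_f$ into a
truncating invariant $E_f^0$ for the trivial group. We can now assemble the
results stated in the Introduction.

\begin{proof}[Proof of Theorem \ref{intro:main}]
By Theorem \ref{thm:trunc}, we may apply Theorem \ref{thm:vanish} to $E_f^0$,
with $\Gamma$ trivial. The case $k=\Z$ gives (i), and the case of a field
gives (ii). For the last assertion, apply Theorem \ref{thm:vanish} to $E_f$,
with $\Gamma=G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:comm}]
Apply Propositions \ref{prop:field} and \ref{prop:val} to $E_f^0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{intro:coro}]
The family $\mathcal{V}cyc$ contains the cyclic subgroups, and
$\mathcal{E}(G,\mathcal{V}cyc)\to pt$ is a $\mathcal{V}cyc$-equivalence. Take
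this map for $f$ in Theorems \ref{intro:main} and \ref{intro:comm}.
\end{proof}

\begin{rem}
Both theorems also hold with $KH$ in place of $K$, and then for an arbitrary
equivariant map $f$. Indeed $KH$ is itself truncating, so the cofiber of
$H^G(f,KH(?))$ satisfies (T3) without any appeal to Lemma \ref{lem:thh}.
\end{rem}

\end{document}
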